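\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=32mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\E}{\mathcal E}
\newcommand{\FO}{\mathcal F_{\mathrm{OK}}}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\V}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\newcommand{\dv}{\operatorname{div}}

\title[Formation and Size of Lipid Rafts]{On the Formation and the Size of Rafts in a Model for Phase Separation on Biological Membranes}
\author{Claude}
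\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the lipid raft model of Garcke, Kampmann, R\"atz and R\"oger forms rafts of a definite size. For almost every initial datum, the solution of the reduced model converges to a stable critical point of a screened Ohta-Kawasaki energy, whose strength $\gamma$ is determined by the exchange of cholesterol. We then describe all such critical points on an arbitrary closed surface. Every domain has diameter at least $c\gamma^{-1/3}$, its boundary is nearly straight below this scale, and no domain contains a disc of radius $C\gamma^{-1/3}$. The estimates are pointwise, uniform in the interface width, and require no bound on the energy. On a sphere and for weak screening, every non-constant stable state has the minimal energy up to a constant factor. This bound carries over to the full bulk-surface model with large cytosolic diffusion.
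\end{abstract}

\keywords{partial differential equations on surfaces, phase separation, Ohta-Kawasaki equation, stable solutions, longtime behaviour}
\subjclass[2020]{35B25, 35B36, 35B40, 35Q92, 92C37}
\maketitle

\section{Introduction}

When a mixture separates according to the Cahn-Hilliard equation, its domains are expected to grow until they reach the size of the system. The Ohta-Kawasaki energy \cite{OK} adds a repulsion of Coulomb type and strength $\gamma$, which should lead to domains of size $\gamma^{-1/3}$ instead. For global minimizers much is known. Their energy is uniformly distributed on this scale \cite{ACO,Sp}, and for symmetric mixtures on suitable tori Reggiani \cite{Re} has recently shown that the sharp interface minimizers are lamellae.

Small domains also occur on cell membranes, where they are called lipid rafts. Their failure to merge is often attributed to an active exchange of material with the cytosol \cite{Fo}. Garcke, Kampmann, R\"atz and R\"oger \cite{GKRR} proposed a bulk-surface model for this mechanism. Their simulations show many small domains if the exchange is active, and one large domain if it is not. Their qualitative analysis is formal and assumes convergence to stationary states. Abels and Kampmann \cite{AK} proved existence and regularity of solutions, justified the reduction to a surface system, and derived a modified Ohta-Kawasaki equation from it on finite time intervals. These works leave open whether solutions really form rafts, and of which size.

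Results on global minimizers cannot settle this, because the energy has many local minimizers \cite{AFM} at which the evolution may stop. One needs to control \emph{all stable states}. On the basis of asymptotic expansions, Nishiura and Ohnishi \cite{NO} and Muratov \cite{Mu} predicted that these obey the same law $\gamma^{-1/3}$. Nishiura and Suzuki \cite{NS} proved, for related reaction-diffusion systems, that stable layered solutions cannot have a smooth limiting interface. In this paper we prove a pointwise form of the predicted law for the diffuse interface problem on closed surfaces, and we apply it to the lipid raft model.

The main difficulty is that stability does not bound the energy. Arbitrarily many transition layers may lie close together, and for the usual test functions the Coulomb term grows with the square of their number. We therefore construct test functions that see only one or three layers. They refine the inequality of Sternberg and Zumbrun \cite{SZ} and yield the Gibbs-Thomson law for each layer separately. Under energy bounds, limits of stable layers were studied in \cite{To}, and the Gibbs-Thomson law with multiplicities in \cite{RT}. The idea of obtaining curvature estimates from a blow-up and from the repulsion of neighbouring stable layers is taken from \cite{WW,Ma,CM}, which treat the Allen-Cahn equation. On the sphere we use the conformal vector fields of Lawson and Simons \cite{LS}. The convergence of solutions follows the method of Simon, which was applied to the Cahn-Hilliard equation in \cite{RH}.

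\section{Problem Statement and Main Results}

Let $B\subset\R^3$ be a bounded domain with smooth connected boundary $\G$. Put $W(s)=(1-s^2)^2$ and $e_\eps=\frac\eps2|\nabla\varphi|^2+\eps^{-1}W(\varphi)$. For $\eps,\delta,D>0$, the model of \cite{GKRR} for the lipid concentration $\varphi$, the membrane-bound cholesterol $v$ and the cytosolic cholesterol $u$ is
\begin{align}
&\partial_tu=D\Delta u\ \text{ in }B,\qquad -D\partial_Nu=q\ \text{ on }\G,\label{eq:bulk}\\
&\partial_t\varphi=\Delta\big(-\eps\Delta\varphi+\eps^{-1}W'(\varphi)-\tfrac12\theta\big)\ \text{ on }\G,\label{eq:phi}\\
&\partial_tv=\Delta\theta+q,\qquad \theta=\tfrac2\delta(2v-1-\varphi)\ \text{ on }\G.\label{eq:v}
\end{align}
Here $N$ is the outer normal, and we omit the index $\G$ on surface operators. The \emph{reduced model} is the limit $D\to\infty$, see \cite{AK}. In it, $u$ depends only on time and \eqref{eq:bulk} is replaced by $|B|u'=-\int_\G q$. Both models conserve the mean value $m$ of $\varphi$ and the mass $M=\int_Bu+\int_\G v$. A bar denotes a mean value.

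\begin{condition}\label{cond}
The exchange term is one of the following.
\begin{itemize}
\item[(N)] Non-equilibrium case: $q=c_1u(1-v)-c_2v$, with $c_1,c_2,M>0$ and $0\le\bar u(0)\le M/|B|$.
\item[(E)] Equilibrium case: $q=-c_0(\theta-u)$ with $c_0\ge0$.
\end{itemize}
\end{condition}

In case (N) the reduced model gives $|B|u'=-p(u)$ with $p(u)=c_1|\G|u-(c_1u+c_2)(M-|B|u)$. This convex polynomial has exactly one zero $u_\infty$ in $(0,M/|B|)$, and $p'(u_\infty)>0$. Hence $u(t)\to u_\infty$ exponentially. We define
\[
\gamma:=\tfrac14(c_1u_\infty+c_2)\ \text{ in case (N)},\qquad\gamma:=0\ \text{ in case (E)},\qquad \ell:=(1+\gamma)^{-1/3}.
\]
Let $Gw:=(-\Delta+\gamma\delta)^{-1}(w-\bar w)$, normalized to have mean zero. For $\bar\varphi=m$ consider
\[
\FO(\varphi):=\int_\G e_\eps+\frac\gamma2\int_\G(\varphi-m)\,G(\varphi-m).
\]
For $\delta=0$ this is the Ohta-Kawasaki energy. Its critical points are the smooth solutions of
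\begin{equation}\label{eq:EL}
-\eps\Delta\varphi+\eps^{-1}W'(\varphi)=h,\qquad h=\bar h-\gamma G(\varphi-m).
\end{equation}
We call a critical point a \emph{stable state} if
\begin{equation}\label{eq:stab}
Q(w):=Q_0(w)+\gamma\int_\G w\,Gw\ge0\quad\text{whenever }\bar w=0,\qquad Q_0(w):=\int_\G\eps|\nabla w|^2+\eps^{-1}W''(\varphi)w^2.
\end{equation}

We fix $m$, $M$ and $u(0)$. The remaining initial data $(\varphi_0-m,v_0-\bar v_0)$ range over $\V:=H^1_{(0)}(\G)\times L^2_{(0)}(\G)$, where the index $(0)$ indicates mean value zero. We say \emph{almost every initial datum} if the exceptional set is meagre and is a null set for every non-degenerate Gaussian measure on $\V$.

\begin{theorem}[Convergence to Stable States]\label{thm:conv}~\\
Assume Condition \ref{cond}. For every initial datum, the solution $(\varphi,v)$ of the reduced model converges in $H^1(\G)\times L^2(\G)$ as $t\to\infty$, and the limit $\varphi_\infty$ is a critical point of $\FO$. For almost every initial datum, $\varphi_\infty$ is a stable state.
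\end{theorem}

The proof is given in Section \ref{sec:conv}. Our main result describes the possible limits. We write $\Sigma:=\{\varphi=0\}$ and $d:=\operatorname{dist}(\cdot,\Sigma)$, and we call the components of $\G\setminus\Sigma$ \emph{domains}. The rafts are the domains in which $\varphi>0$.

\begin{theorem}[Size of Stable Domains]\label{thm:size}~\\
Let $\G$ be any closed connected Riemannian surface, and let $|m|<1$, $|m|\ne1/\sqrt3$. There are $c,C>0$, depending only on $\G$ and $m$, with the following property. Let $\gamma,\delta\ge0$ and $0<\eps\le c\ell$, and let $\varphi$ be a stable state. Then either $|m|>1/\sqrt3$ and $\varphi\equiv m$, or the following statements hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item $|h|\le C\ell^{-1}$ and $|\nabla h|\le C\ell^{-2}$ on $\G$.
\item $\Sigma$ is a non-empty finite union of disjoint smooth closed curves. Their tangent turns by at most $1/100$ along any arc of length at most $2c\ell$, and every domain has diameter at least $c\ell$. Moreover, $\big|1-|\varphi|\big|\le Ce^{-d/\eps}+C\eps/\ell$.
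\item If $\gamma\ge1$, then every smooth region $O\subset\G$ fulfils
\[
\Big|\int_O(\varphi-m)\Big|\le C\ell\,\Ha(\partial O)+C\frac\delta\ell\,|O|.
\]
\item If $\gamma\ge C$ and $\delta\le c\ell$, then no domain contains a disc of radius $C\ell$, and $\Ha(\Sigma)\ge c/\ell$.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec:local} and \ref{sec:size}. In the scaling $\gamma\sim1/\eps$ of \cite{NO,NS}, the length $\ell$ is of order $\eps^{1/3}$. Combining the two theorems, we obtain the following.

\begin{corollary}[Formation of Rafts]
Let $|m|<1/\sqrt3$. In case \textup{(N)}, assume $\gamma\ge C$ and $\eps,\delta\le c\gamma^{-1/3}$. Then for almost every initial datum the reduced model converges to a phase separated state in which every raft has diameter at least $c\gamma^{-1/3}$ and every disc of radius $C\gamma^{-1/3}$ contains both phases. In case \textup{(E)} with $\eps\le c$, for almost every initial datum, all domains of the limit have diameter at least $c$.
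\end{corollary}

Theorem \ref{thm:size} allows long and very thin domains. On a flat torus they do occur, since sufficiently fine lamellae are local minimizers \cite{AFM}. On a sphere they cannot dominate, and the length scale is selected from both sides.

\begin{theorem}[Spherical Cells]\label{thm:sphere}~\\
Let $\G$ be the unit sphere.
\begin{enumerate}[label=\upshape(\alph*)]
\item Under the assumptions of Theorem \ref{thm:size}, with a smaller $c$ and with $\gamma\delta\le1$, every non-constant stable state has at most $C\ell^{-2}$ domains and fulfils
\[
c\ell^{-1}\le\Ha(\Sigma)\le C\ell^{-1},\qquad c\ell^{-1}\le\min\FO\le\FO(\varphi)\le C\ell^{-1}.
\]
\item If $\gamma=0$ and $\eps>0$, every non-constant stable state is rotationally symmetric and strictly monotone between its poles. In particular, it has at most one raft.
\end{enumerate}
\end{theorem}

We prove this in Section \ref{sec:sphere}. Finally, we turn to the full model, for which no Lyapunov functional is known in case (N). As in \cite{AK}, we replace $q$ by $\tilde q=c_1u-c_1\eta(u)v-c_2v$, where $\eta$ is bounded, Lipschitz continuous, and the identity on $[0,M/|B|]$. Weak solutions then exist on every time interval \cite{AK}.

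\begin{theorem}[Microdomains in the Full Model]\label{thm:full}~\\
Let $B$ be the unit ball, $|m|<1/\sqrt3$ and $u_0\in L^2(B)$. Assume \textup{(N)} with $\gamma\ge1$, $\gamma\delta\le1$ and $\eps\le c\ell$. For almost every initial datum there are $T$ and $D_0$ such that, for $D\ge D_0$, all weak solutions of \eqref{eq:bulk}--\eqref{eq:v} with exchange term $\tilde q$ fulfil
\[
\int_\G e_\eps(t)\le C\gamma^{1/3},\qquad\|\varphi(t)-m\|_{H^{-1}(\G)}\le C\gamma^{-1/3}\qquad\text{for all }t\ge T.
\]
The constants $c$ and $C$ depend only on $m$.
\end{theorem}

The first bound says that the phases are nearly pure, with little interface. The second says that they are mixed on the scale $\gamma^{-1/3}$. The proof can be found in Section \ref{sec:full}.

\begin{remark}
The constants come from compactness arguments, and $T$ and $D_0$ depend on the initial datum and on the parameters. We obtain no rate of convergence, and we do not claim that rafts are round. Theorem \ref{thm:conv} also holds for the Ohta-Kawasaki equation and for its modified form in \cite{AK}, with $\delta=0$ in $\FO$. One only has to drop the variable $v$ in the proof.
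\end{remark}

\section{Phase Boundaries of Stable States}\label{sec:local}

Throughout Sections \ref{sec:local} and \ref{sec:size} we consider a sequence of stable states with fixed $m$ and $\eps/\ell\to0$. We omit its index and pass to subsequences without mention. The constants $c,C$ do not depend on the index.

Dividing all lengths by $r$ preserves \eqref{eq:EL} and \eqref{eq:stab} if $(\eps,h,\gamma,\delta)$ is replaced by $(\eps/r,rh,r^3\gamma,\delta/r)$. We then speak of the problem \emph{at scale $r$} and keep the same letters. The quotient $Q_0(w)/(\int w)^2$ is multiplied by $r^3$. After a fixed dilation we may assume that the injectivity radius of $\G$ exceeds $10$. Unless stated otherwise, \emph{lengths are measured in units of $\ell$}, so that $\gamma\le1$ and $\eps\to0$.

\subsection{First Estimates}
By \eqref{eq:EL},
\begin{equation}\label{eq:h}
\Delta h=\gamma(\varphi-m)+\gamma\delta(h-\bar h).
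\end{equation}
In particular, $h$ has a maximum point at which $\varphi\le m$. For $\gamma=0$ this holds because $h$ is constant. The maximum principle also gives $\gamma\delta|h-\bar h|\le\|\varphi-m\|_\infty$. Put $\Lambda:=\max\{1,\|h\|_\infty\}$.

\begin{lemma}\label{l:bounds}
The quantities $\varphi$, $\eps h$ and $\Delta h$ are uniformly bounded. Moreover, $\operatorname{osc}h\le C\ell^{-2}$, $|\nabla h|\le C\Lambda^{1/2}$ and $[\nabla h]_{C^{1/2}}\le C\Lambda^{1/4}$.
\end{lemma}
\begin{proof}
Let $H=\eps\|h\|_\infty$. The maximum principle gives $\|\varphi\|_\infty^3\le C(1+H)$. Suppose that $H\to\infty$ and, by symmetry, that $H=\eps\max h$. We centre at a maximum point of $h$ with $\varphi\le m$ and divide lengths by $\eps H^{-1/3}$. Then $\eps h/H$ tends to a bounded harmonic function on $\R^2$, hence to $1$. Thus $H^{-1/3}\varphi$ tends to a bounded solution of $-\Delta U+4U^3=1$ with $U(0)\le0$. But the only bounded solution is $4^{-1/3}$. This proves the first assertion. The others follow from elliptic estimates on $\G$, whose diameter is of order $1/\ell$, and on discs of radius $\min\{\Lambda^{1/2},1/\ell\}$.
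\end{proof}

A \emph{test function of size $t$} is a Lipschitz function $w\ge0$ with $\int w=1$, supported in a disc of radius $Ct$, such that $\int_{B_r(x)}w\le Cr/t$ for all discs $B_r(x)$.

\begin{lemma}\label{l:two}
At any scale, let $w_1,w_2$ be test functions of sizes $t_1,t_2\le r$, with disjoint supports in a disc of radius $r$. Then
\[
Q_0(w_1)+Q_0(w_2)\ge-C\gamma\sum_{j=1,2}\big(1+\log(r/t_j)\big).
\]
\end{lemma}
\begin{proof}
We use $w=w_1-w_2$ in \eqref{eq:stab}, and $G\le(-\Delta)^{-1}$. Up to a constant and a bounded term, the Green function of $-\Delta$ is $\frac1{2\pi}\log(2r/\operatorname{dist}(x,y))$. This kernel is non-negative on the disc, so the mixed terms can be dropped. The remaining two terms are bounded by means of the density bound.
\end{proof}

Let $U_\pm(b)$ be the solution of $W'(U)=b$ with $\pm U\ge1/\sqrt3$. Where there is no such solution, we put $U_\pm(b)=\pm1/\sqrt3$. Both functions are continuous and non-decreasing.

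\begin{lemma}\label{l:micro}
Around any points of $\Sigma$ we have $\eps h\to0$, and at scale $\eps$ the function $\varphi$ converges in $C^2_{\rm loc}$ to $\tanh(\sqrt2y)$ in suitable coordinates. At any points with $d/\eps\to\infty$ we have $\varphi-U_\pm(\eps h)\to0$, where $\pm$ is the sign of $\varphi$.
\end{lemma}
\begin{proof}
At scale $\eps$ we have $\gamma\to0$ and, by Lemma \ref{l:bounds}, $\nabla h\to0$. Hence $\varphi$ converges to a bounded solution of $-\Delta U+W'(U)=b$ on $\R^2$, with constant $b$. It fulfils $\int|\nabla w|^2+W''(U)w^2\ge0$ for all $w\in C_c^\infty$ of integral zero. This constraint can be removed, because a distant bump of radius $A$ and fixed integral costs only $O(A^{-2})$.

A bounded stable solution in the plane is constant, or one-dimensional and strictly monotone \cite{Da,FSV}. In the first case $W''(U)\ge0$. In the second case $W(s)-bs$ has two critical points of equal height, which forces $b=0$ and $U=\tanh(\sqrt2y)$ up to a motion.
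\end{proof}

In particular, $\Sigma$ is a smooth embedded curve, and its curvature fulfils $\eps\kappa\to0$ uniformly. Let $L=-\eps\Delta+\eps^{-1}W''(\varphi)$ and $\rho=|\nabla\varphi|$, and let $K$ be the Gauss curvature. On $\{\rho>0\}$ we put $n=\nabla\varphi/\rho$ and write $\nabla n=\alpha\otimes n^\perp$, so that $\rho|\alpha|\le|\nabla^2\varphi|$. We differentiate \eqref{eq:EL}, use $\Delta\nabla\varphi=\nabla\Delta\varphi+K\nabla\varphi$, and take components along $n$ and $n^\perp$. This gives
\begin{equation}\label{eq:rho}
L\rho=-\eps\rho(|\alpha|^2+K)+n\cdot\nabla h,\qquad-\eps\dv(\rho^2\alpha)=\rho\,n^\perp\cdot\nabla h.
\end{equation}

\begin{lemma}\label{l:tail}
Suppose that, at some scale $r\le1$ with $\eps/r\to0$, the functions $h$ and $\nabla h$ are locally bounded. Put $\psi=1-|\varphi|$. Then locally, at this scale,
\begin{gather}
|\psi|\le C_0e^{-d/\eps}+C_1\eps,\qquad\eps\rho\le C_0e^{-d/\eps}+C_1\eps^2,\label{eq:tail}\\
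\tilde\psi:=\psi+C_1\eps\ge\eps,\qquad\eps\rho+\eps^2|\nabla^2\varphi|\le C\tilde\psi.\label{eq:harnack}
\end{gather}
Here $C_1\ge|h|$ depends on the local bounds, but $C_0$ does not.
\end{lemma}
\begin{proof}
By Lemma \ref{l:micro} there is $A_0$ such that, on $\{d\ge A_0\eps\}$, we have $W''(\varphi)\ge7$ and $\eps^2\Delta\psi=a\psi\pm\eps h$ with $7\le a\le9$. There, \eqref{eq:rho} gives $-\eps^2\Delta\rho+6\rho\le C\eps$ weakly. Comparison with exponential barriers yields \eqref{eq:tail}. It also yields $\psi\ge-C\eps$, since $\psi>0$ on $\{d\le A_0\eps\}$. Finally $|\eps^2\Delta\tilde\psi|\le C\tilde\psi$ away from $\Sigma$, so Harnack's inequality and Schauder estimates give \eqref{eq:harnack}.
\end{proof}

With $g:=\eps^{-1}e^{-d/\eps}$ we thus have $\rho+e_\eps\le Cg+C\eps$. Since $\Sigma$ is flat at scale $\eps$, we also have $g(x)\le C\eps^{-2}\int_\Sigma e^{-\operatorname{dist}(x,z)/\eps}\,d\Ha(z)$. Therefore
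\begin{equation}\label{eq:g}
\int_{B_A}g\le C\Ha(\Sigma\cap B_{A+1})+o(1),\qquad\int_\G g\le C\Ha(\Sigma).
\end{equation}

\subsection{Test Functions for Single Layers}
Let $f$ be the even $2\pi$-periodic function with
\[
f=1\text{ on }[0,\tfrac\pi8],\qquad f(\vartheta)=\cos^2\big(\tfrac23(\vartheta-\tfrac\pi8)\big)\text{ on }[\tfrac\pi8,\tfrac{7\pi}8],\qquad f=0\text{ on }[\tfrac{7\pi}8,\pi].
\]
It is of class $C^{1,1}$, with $f'^2\le Cf$, and $f+f''\ge\frac19$ on $\{f>0\}$. Hence, for $|\vartheta|\le\frac{7\pi}8$,
\begin{equation}\label{eq:fpos}
f\cos\vartheta-f'\sin\vartheta=\int_{|\vartheta|}^{7\pi/8}(f+f'')(t)\sin t\,dt\ge cf.
\end{equation}
Given a smooth unit vector field $\nu$ on an open set, let $\vartheta$ be the oriented angle from $\nu$ to $n$. A function $F$ is \emph{admissible} if it locally agrees with one of $0$, $1$, $f(\vartheta)$, $f(\vartheta-\pi)$. We write $F',F''$ for its derivatives in $\vartheta$, and $\mathcal T=\{0<F<1\}$.

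\begin{lemma}\label{l:test}
If $F$ is admissible and $\zeta$ is Lipschitz with compact support, then, with absolute constants,
\begin{multline}\label{eq:test}
Q_0(\zeta\rho F)+c\int\eps\rho^2|\alpha|^2\zeta^2F\le C\int\eps\rho^2F^2\big(|\nabla\zeta|^2+|K|\zeta^2\big)\\
+C\int_{\mathcal T}\eps\rho^2\zeta^2|\nabla\nu|^2+\int\zeta^2\rho F\,(Fn+F'n^\perp)\cdot\nabla h.
\end{multline}
\end{lemma}
\begin{proof}
We have $\nabla\vartheta=\alpha-\beta$ with $|\beta|=|\nabla\nu|$. We test the first equation in \eqref{eq:rho} with $\rho\zeta^2F^2$ and the second with $\zeta^2FF'$. This is justified by a cut-off in $\rho$, since $\rho|\alpha|$ is bounded. We obtain
\begin{gather*}
Q_0(\zeta\rho F)=\int\eps\rho^2\big(|\nabla(\zeta F)|^2-(|\alpha|^2+K)\zeta^2F^2\big)+\zeta^2\rho F^2\,n\cdot\nabla h,\\
0=\int\eps\rho^2\big(2\zeta FF'\,\alpha\cdot\nabla\zeta+\zeta^2(F'^2+FF'')\,\alpha\cdot(\alpha-\beta)\big)-\zeta^2\rho FF'\,n^\perp\cdot\nabla h.
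\end{gather*}
In the difference of these equations, the terms with $\nabla h$ give the last integral in \eqref{eq:test}. The factor of $\eps\rho^2$ is
\[
F^2|\nabla\zeta|^2-2\zeta FF'\beta\cdot\nabla\zeta+\zeta^2\big[-F(F+F'')|\alpha|^2+(FF''-F'^2)\,\alpha\cdot\beta+F'^2|\beta|^2-KF^2\big].
\]
Now $F(F+F'')\ge F/9$ and $|FF''-F'^2|\le CF1_{\mathcal T}$, so Young's inequality completes the proof.
\end{proof}

\subsection{The Gibbs-Thomson Law for Each Layer}
We introduce the local length
\[
s(x):=\big(|h(x)|+\Lambda^{1/4}\big)^{-1}.
\]
By Lemmas \ref{l:bounds} and \ref{l:micro}, $|\nabla s|\le C$, and $\eps/s\to0$ uniformly on $\Sigma$. For $x\in\Sigma$, let $R(x)$ be the supremum of all $r\le1$ such that $|\int_I\kappa|\le1/100$ for every subarc $I$ of the arc of length $2r$ centred at $x$. Closed curves are traversed periodically. We know that $R/\eps\to\infty$ uniformly.

A \emph{blow-up} at points $x\in\Sigma$ is the problem at a scale $r\le s(x)$ with $r\to0$ and $\eps/r\to0$, written in normal coordinates. In a blow-up the metric becomes Euclidean and $\gamma\to0$. By Lemma \ref{l:bounds}, $h$ converges in $C^1_{\rm loc}$ to an affine function $h_\infty$. We call the blow-up \emph{regular} if the rescaled $R$ is bounded from below on compact sets.

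Let $O$ be a fixed rectangle or annulus in a blow-up. We use coordinates $(\xi,y)$, where $y$ is the second Cartesian coordinate or, up to sign, the radius, and we put $\nu=\partial_y/|\partial_y|$. We call $O$ a \emph{strip} if the following holds.
\begin{itemize}
\item On $\Sigma\cap O$, the normal $n$ makes an angle of less than $\pi/10$ with $\nu$ or $-\nu$.
\item $\Sigma\cap O$ contains a distinguished graph $\Sigma_0$ over the whole range of $\xi$. It stays away from the top and the bottom of $O$, and $n\cdot\nu>0$ on it.
\end{itemize}
In a regular blow-up, arcs of $\Sigma$ that come close to each other are nearly parallel, since they would otherwise cross. Hence small squares centred on $\Sigma$ are strips. So are thin neighbourhoods of a segment or circle to which a part of $\Sigma$ converges in $C^1$.

For $j=1,2$, let $O_j$ be the set of points of a strip whose vertical segment to $\Sigma_0$ meets $\Sigma\setminus\Sigma_0$ fewer than $j$ times. The sign of $n\cdot\nu$ alternates along the crossings of a vertical line. Therefore
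\[
F_1:=f(\vartheta)1_{O_1},\qquad F_2:=1_{O_1}+f(\vartheta-\pi)1_{O_2\setminus O_1}
\]
are admissible. A vertical line meets $\Sigma\cap\overline{O_2}$ in at most five points. On $O_2$, the vertical distance to these points is at most $2d$ wherever $d$ is small. Thus, on compact subsets of $O$,
\begin{equation}\label{eq:strip}
\int_{O_2\cap B_t(x)}g\le Ct,\qquad\int_{O_2\cap\{d>A\eps\}}g\le Ce^{-A/2}+o(1),
\end{equation}
however many layers $O$ contains. For fixed $A$, Lemma \ref{l:micro} shows that on $\{d\le A\eps\}$ the function $F_1$ eventually equals $1$ near $\Sigma_0$ and $0$ near all other layers, and that $F_2\in\{0,1\}$ there. Consequently $\int_{\mathcal T}\eps\rho^2\to0$ for $F_1$ and $F_2$, and the measures $F_1\rho$ and $F_1e_\eps$ concentrate on $\Sigma_0$.

\begin{proposition}\label{p:GT}
In a regular blow-up, consider arc length parametrizations of components of $\Sigma$ that start at bounded points. A subsequence converges in $C^1_{\rm loc}(\R)$ to a curve $\mathbf c$ with
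\begin{equation}\label{eq:GT}
\sigma\mathbf c''=2h_\infty(\mathbf c)\,n,\qquad\sigma=\tfrac43\sqrt2,
\end{equation}
where $n$ is the limit of the normals. Moreover, $\int_{O_1}\eps\rho^2|\alpha|^2\le C$ near the centre of each square strip.
\end{proposition}
\begin{proof}
The assertion is local, so we work in a square strip.

\textit{First step: Consequences of stability.} Put $\psi_1=(\psi-C_1\eps)/\eps$ and $\omega=(\psi_1-\rho)_+1_{O_1}$. Then $\omega\le C_0g$. On $\{d\le A_0\eps\}$ we have $\eps\rho=\sqrt2(1-\varphi^2)+o(1)>\psi$. Hence $\omega$ is Lipschitz and is supported where $W''(\varphi)\ge7$. There,
\[
L\psi=-4\eps^{-1}\psi^2(1+2|\varphi|)\mp h\le|h|,\qquad\text{and so}\qquad L\psi_1\le0.
\]
Let $\zeta\ge0$ be a smooth cut-off function and $w=\zeta(\rho F_2+\omega)$. On $\{\omega>0\}$ we have $\rho F_2=\psi_1-\omega$. Therefore
\[
Q_0(w)=Q_0(\zeta\rho F_2)+2\int\zeta\omega\,L(\zeta\psi_1)-Q_0(\zeta\omega).
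\]
On the same set, $\eps|\nabla\psi_1|=\rho\le\psi_1$ and $\eps\psi_1^2\le e_\eps$. The integral is thus at most $C\int\zeta\omega\psi_1\le\eps^{-1}\int\zeta^2\omega^2+C$. Also $Q_0(\zeta\omega)\ge7\eps^{-1}\int\zeta^2\omega^2$. With \eqref{eq:test} and \eqref{eq:strip} we obtain
\[
Q_0(w)\le C-c\int_{O_1}\zeta^2\big(\eps\rho^2|\alpha|^2+\eps^{-1}\omega^2\big).
\]
We choose two cut-off functions with disjoint supports, equal to $1$ near the centre and near another point of $\Sigma_0$, respectively. After normalization they give test functions of size $1$. Since $\gamma\to0$, Lemma \ref{l:two} yields, near the centre,
\begin{equation}\label{eq:valley}
\int_{O_1}\eps\rho^2|\alpha|^2+\eps^{-1}\omega^2\le C.
\end{equation}

\textit{Second step: Compactness.} By the coarea formula, some level curve $\{\varphi=t\}$ next to $\Sigma_0$, with $|t|\le\frac12$, has curvature bounded in $L^2$. These curves are compact in $C^1$. By Lemma \ref{l:micro}, their $C^1$ distance from $\Sigma_0$ tends to zero. Hence $\Sigma_0$ converges in $C^1$ to a curve $\mathbf c$.

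\textit{Third step: Balance of forces.} Let $\chi_1$ be smooth, equal to $0$ below $\frac14$ and to $1$ above $\frac12$. Put $\chi=\chi_1(\eps\rho/\tilde\psi)F_1$. On $\{d\le A\eps\}$ we eventually have $\chi=F_1$. We claim that
\begin{equation}\label{eq:cut}
\int e_\eps|\nabla\chi|\to0\qquad\text{near the centre.}
\end{equation}
Where $\chi_1\ne0$ we have $e_\eps\le C\eps\rho^2$. The term with $\nabla F_1$ is therefore at most $C\int_{\mathcal T}\eps\rho^2(|\alpha|+1)$, which tends to zero by \eqref{eq:valley} and the Cauchy-Schwarz inequality.

The other term is supported in $S=O_1\cap\{\tilde\psi/4\le\eps\rho\le\tilde\psi/2\}$. By \eqref{eq:harnack} it is at most $C\eps^{-2}\int_S\tilde\psi^2$. On $S$ we have $\tilde\psi/\eps\le2\omega+C$. We also have $\rho\ge\frac14$ there, so $d\le C\eps|\log\eps|$ by \eqref{eq:tail}, and $|S|\to0$. The term is thus at most $C\int\omega^2+C|S|\to0$. This proves \eqref{eq:cut}.

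For a smooth vector field $Y$ supported near the centre, we multiply \eqref{eq:EL} by $\chi Y\cdot\nabla\varphi$ and obtain
\[
\int\big(e_\eps I-\eps\nabla\varphi\otimes\nabla\varphi\big):\nabla(\chi Y)=-\int h\chi\,Y\cdot\nabla\varphi.
\]
By Lemma \ref{l:micro} and \eqref{eq:strip}, the measures $\chi e_\eps$, $\chi\eps\nabla\varphi\otimes\nabla\varphi$ and $\chi\nabla\varphi$ converge to $\sigma$, $\sigma n\otimes n$ and $2n$ times the arc length on $\mathbf c$. With \eqref{eq:cut} we get $\sigma\int_{\mathbf c}\dv_{\mathbf c}Y=-2\int_{\mathbf c}h_\infty Y\cdot n$, which is \eqref{eq:GT}.
\end{proof}

\begin{proposition}\label{p:flat}
We have $R\ge cs$ on $\Sigma$. In particular, every blow-up is regular.
\end{proposition}
\begin{proof}
Suppose that $\inf_\Sigma R/s\to0$. We choose $x$ with $R(x)/s(x)\le2\inf_\Sigma R/s$ and blow up at scale $R(x)$. Since $s$ is Lipschitz, this blow-up is regular, and $h_\infty=0$. By Proposition \ref{p:GT}, the component through $x$ converges in $C^1_{\rm loc}$ to a straight line. But its tangent turns by $1/100$ within distance $1$ from $x$. This is a contradiction.
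\end{proof}

\section{The Size of Stable Domains}\label{sec:size}

\subsection{Two Sources of Instability}
In this subsection we assume $\Lambda\to\infty$. An \emph{unstable spot} is a test function $w$ of some size $t\le\Lambda^{-1/4}$ with $Q_0(w)\le-ct^{-3}$. By Lemma \ref{l:two},
\begin{equation}\label{eq:nospots}
\text{no two unstable spots with disjoint supports lie within distance $C\Lambda^{1/2}$ of each other.}
\end{equation}

\begin{lemma}\label{l:circle}
If $x\in\Sigma$ and $|h(x)|\Lambda^{-1/4}\to\infty$, there is an unstable spot at distance $o(1)$ from $x$.
\end{lemma}
\begin{proof}
We blow up at scale $s(x)$. Then $h_\infty=\pm1$, and the component through $x$ converges to a circle. It closes up after one turn. Otherwise two of its strands would converge to the same arc with the same normal. Between them there would be a strand with the opposite normal, and \eqref{eq:GT} cannot hold for both normals.

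A thin annulus around the circle is thus a strip. We use $F_1$ and a radial cut-off function $\zeta$ that equals $1$ near the circle. The right-hand side of \eqref{eq:test} tends to zero. The level curves next to $\Sigma_0$ are closed and of bounded length, so $\int\eps\rho^2|\alpha|^2\zeta^2F_1\ge c$ by the coarea formula. Hence $Q_0(\zeta\rho F_1)\le-c$. By \eqref{eq:strip}, the normalized function is an unstable spot.
\end{proof}

\begin{lemma}\label{l:field}
If $x\in\Sigma$, $|\nabla h(x)|\ge c\Lambda^{1/2}$ and $\nabla\varphi(x)\cdot\nabla h(x)\le0$, there is an unstable spot in $B_2(x)$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:circle} we may assume $|h(x)|\le C\Lambda^{1/4}$. By Lemma \ref{l:bounds}, $|\nabla h|\ge c\Lambda^{1/2}$ on $B_1(x)$. Put
\[
\mathcal N:=\sup_{z\in\Sigma\cap B_1(x)}\frac{\Ha(\Sigma\cap B_{s(z)}(z))}{s(z)}.
\]

\textit{First case: $\mathcal N\to\infty$.} We blow up at scale $s(z)$, at points $z$ where the quotient diverges. In some square strip, a vertical line meets an unbounded number of layers. Hence three consecutive layers have limits that touch at one point. The outer two have the same normal there, so they coincide by uniqueness for \eqref{eq:GT}. The middle one lies between them and has the opposite normal. Therefore $h_\infty$ vanishes on an arc.

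This excludes $h_\infty\equiv\pm1$, so $s(z)\ge c\Lambda^{-1/4}$ and $\nabla h_\infty=-E\nu$ with $E>0$ and a constant unit vector $\nu$. By uniqueness again, all three limits are the line $\{h_\infty=0\}$. One of them has the normal $\nu$. A thin rectangle of length $2A$ around it is a strip. With $F_1$ and $\zeta=\zeta_1(\xi/A)\zeta_2(y)$, inequality \eqref{eq:test} gives
\[
Q_0(\zeta\rho F_1)\le C/A-cEA+o(1).
\]
For a large fixed $A$ this is an unstable spot.

\textit{Second case: $\mathcal N$ is bounded.} We blow up at $x$ at scale $s(x)$. Again $\nabla h_\infty=-E\nu$ with $E>0$. We extend the constant vector $\nu$ to a unit field with $\nabla\nu\to0$. On $B_{A+1}$ the rescaled $s$ lies between $c/A$ and $C$. Hence $\Sigma\cap B_{A+1}$ lies in a bounded number of Lipschitz graphs and has length at most $CA^4$. By \eqref{eq:g}, $\int_{B_A}\rho\le CA^4+o(1)$.

We take $F=f(\vartheta)$ and $\zeta(z)=(e^{-\tau|z|}-e^{-\tau A})_+$, so that $|\nabla\zeta|^2\le C\tau^2(\zeta^2+e^{-2\tau A})$. Since $\eps\rho\le C$, the inequalities \eqref{eq:test} and \eqref{eq:fpos} give
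\[
Q_0(\zeta\rho F)\le(C\tau^2-cE)\int\zeta^2\rho F^2+CA^4e^{-2\tau A}+o(1).
\]
At $x$ we have $|\vartheta|\le\frac\pi2+o(1)$. By Proposition \ref{p:flat}, the integral is therefore at least $c$, uniformly for small $\tau$ and large $A$. We fix first $\tau$ and then $A$, and obtain an unstable spot.
\end{proof}

\subsection{Proof of Theorem \ref{thm:size}}
Consider a sequence for which the first alternative of the theorem fails. The main point is that $\Lambda$ is bounded. Suppose that $\Lambda\to\infty$. By the symmetry $(\varphi,m)\mapsto(-\varphi,-m)$ we may assume $\Lambda=\max h$.

\textit{First step: The phase where $h$ is large.} Fix $\tau>0$. If $|h(x)|\ge\tau\Lambda$, then Lemma \ref{l:circle} applies at all points of $\Sigma\cap B_2(x)$. By \eqref{eq:nospots}, the diameter of this set tends to zero, uniformly in $x$. Thus $\varphi$ has one sign on $B_2(x)$ outside a disc of radius $o(1)$. We call this sign the \emph{phase} at $x$. It is locally constant on $\{|h|\ge\tau\Lambda\}$. By Lemma \ref{l:micro}, $\varphi-U_\pm(\eps h)\to0$ on $B_1(x)$ outside a disc of radius $o(1)$.

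\textit{Second step: The case $\min h\ge\Lambda/2$.} The phase is then constant on $\G$, and the mean value of $U_\pm(\eps h)$ tends to $m$. Since $U_+(\eps h)\ge1$, the phase is negative. Hence $m<-1/\sqrt3$, and $\eps\Lambda\ge c$ because $m>-1$. Lemma \ref{l:micro} now shows that $\Sigma$ is empty and that $\varphi-U_-(\eps h)\to0$ uniformly. As $\varphi\le m$ at a maximum point of $h$, we get $\varphi\le m+o(1)$ everywhere. So $W'$ is increasing on the range of $\varphi$. Testing \eqref{eq:EL} with $\varphi-m$ gives $\varphi\equiv m$, which was excluded.

\textit{Third step: The case $\min h<\Lambda/2$.} By Lemma \ref{l:bounds}, $\Lambda\le C\ell^{-2}$. Hence $\ell\to0$ and $\gamma\to1$. We may assume
\[
\eps\Lambda\to b,\qquad\gamma\delta\Lambda\to a,\qquad\bar h/\Lambda\to\lambda.
\]
Here $a$ is finite, because $\gamma\delta|h-\bar h|$ is bounded. We divide lengths by $\Lambda^{1/2}$, with any choice of base points. The surfaces converge to $\G_\infty$, which is the plane or a dilate of $\G$. In both cases bounded superharmonic functions on $\G_\infty$ are constant. The functions $h/\Lambda$ converge in $C^1_{\rm loc}$ to some $k$ with $|k|\le1$. Each component of $\{k\ne0\}$ has a phase, and by \eqref{eq:h} we have on it
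\[
\Delta k=j_\pm(k),\qquad j_\pm(t):=U_\pm(bt)-m+a(t-\lambda).
\]

First take maximum points of $h$ as base points. Since $j_+(1)\ge1-m>0$, the phase there is negative, and $j_-(1)\le0$. As $j_-$ is non-decreasing, $j_-\le0$ on $[-1,1]$. Moreover $j_-(\frac12)<0$. Otherwise $a=0$ and $U_-(b/2)=U_-(b)=m$, which is possible only for $m=-1$ or $m=-1/\sqrt3$.

Next take base points with $h=\Lambda/2$ in the component of $\{h\ge\Lambda/2\}$ that contains such a maximum point. Let $\Omega$ be the component of $\{k>0\}$ containing the base point. Its phase is negative, so $k$ is superharmonic on $\Omega$. It is not constant there, because $j_-(\frac12)<0$. Hence $\Omega\ne\G_\infty$. Hopf's lemma, applied to a disc in $\Omega$ that touches the boundary, gives $z\in\partial\Omega$ with $\nabla k(z)\ne0$.

On the other side of $z$ lies a component $\Omega'$ of $\{k<0\}$. If its phase were negative, then $k1_{\Omega'}$ would be bounded, superharmonic and non-constant on $\G_\infty$. So its phase is positive.

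Choose two different points of $\partial\Omega$ near $z$. Near each of them, a short line of steepest descent of $h$ leads from the negative to the positive phase. It contains a point of $\Sigma$ at which $\nabla\varphi\cdot\nabla h\le0$ and $|\nabla h|\ge c\Lambda^{1/2}$. Lemma \ref{l:field} provides two unstable spots at a distance comparable to $\Lambda^{1/2}$. This contradicts \eqref{eq:nospots}.

\textit{Fourth step: Conclusion.} We have shown that $\Lambda$ is bounded. Lemma \ref{l:bounds} gives (i). Proposition \ref{p:flat} and Lemma \ref{l:tail} give the estimates in (ii), and $\Sigma\ne\emptyset$ follows from \eqref{eq:tail} and $|m|<1$. Since the sequence with $\eps/\ell\to0$ was arbitrary, (i) and (ii) hold with uniform constants.

We return to the original units. Integrating \eqref{eq:h} over $O$ and using (i), we obtain (iii). If a domain contained a disc of radius $A\ell$, then by (ii) the mean value of $\varphi$ on the concentric disc of half the radius would be close to $1$ or $-1$. By (iii) it differs from $m$ by at most $C/A+C\delta/\ell$. This is impossible for large $A$ and small $\delta/\ell$. Finally, $\G$ contains $c\ell^{-2}$ disjoint discs of radius $2A\ell$, and each of them contains an arc of $\Sigma$ of length $c\ell$. This proves (iv). \qed

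\subsection{Spherical Cells}\label{sec:sphere}
\begin{proof}[Proof of Theorem \ref{thm:sphere}\textup{(a)}]
We use the original units and put $P=\Ha(\Sigma)$. Lemma \ref{l:tail} at scale $\ell$ and \eqref{eq:g} give
\begin{equation}\label{eq:EP}
cP\le\int e_\eps\le C\eps^{-1}\int\tilde\psi^2\le C(P+\ell^{-1}).
\end{equation}
The non-local part of $\FO$ equals $-\frac12\int h(\varphi-m)\le C/\ell$. The bound $P\ge c/\ell$ follows from Theorem \ref{thm:size}(iv) for large $\gamma$, and from (ii) otherwise. Minimizers are stable, and the constant state has energy at least $c/\eps$, so $\min\FO\ge c/\ell$. Each component of $\Sigma$ has length at least $c\ell$. It therefore remains to prove $P\le C/\ell$. Suppose that $\eps/\ell\to0$ and $P\ell\to\infty$ along a sequence.

\textit{First step: Conformal variations.} Let $x_1,x_2,x_3$ be the coordinate functions, $X_i=\nabla x_i$ and $w_i=X_i\cdot\nabla\varphi$. Then $\sum x_iX_i=0$, and every smooth function $z$ fulfils $\Delta(X_i\cdot\nabla z)=X_i\cdot\nabla\Delta z-2x_i\Delta z$. Hence
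\begin{equation}\label{eq:conf}
(L+\gamma G)w_i=2x_i(\eps\Delta\varphi-h)+s_i,\qquad s_i:=X_i\cdot\nabla h+\gamma Gw_i+2x_ih.
\end{equation}
By \eqref{eq:h},
\[
(-\Delta+\gamma\delta)s_i=-4X_i\cdot\nabla h+(4+2\gamma\delta)x_ih-\gamma\bar w_i,\qquad\bar s_i=4\,\overline{x_ih}.
\]
Thus $\|s_i\|_{W^{1,4}}\le C\|h\|_\infty\le C/\ell$, and
\[
\sum_iQ(w_i)=\sum_i\int w_is_i=-\sum_i\int\varphi\dv(s_iX_i)\le C/\ell.
\]
The masses $m_i:=\int w_i=2\int x_i(\varphi-m)$ fulfil $|m_i|\le C\ell^2$. For $\gamma\ge1$ this follows from \eqref{eq:h}, and otherwise it is trivial.

\textit{Second step: Correction of the mass.} Choose $r=o(\ell)$ with $\eps/r\to0$ and $(\ell/r)^3=o(P\ell)$. We blow up at scale $r$ at a point $z_0\in\Sigma$. Let $w_0$ be the normalization of $\zeta\rho F_1$, with $\zeta$ supported near the centre of a square strip in $B_r(z_0)$. By \eqref{eq:test} and the Green function estimate,
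\[
Q_0(w_0)\le Cr^{-3},\qquad\int w_0Gw_0\le C(1+|\log r|).
\]
We have $\rho\Delta\varphi=\frac12\dv(\rho^2n)+\frac12\rho^2\dv n$. An integration by parts and \eqref{eq:valley} therefore give $|\int w_0x_i\eps\Delta\varphi|\le C/r$. By \eqref{eq:conf}, $|Q(w_i,w_0)|\le C/r$. The functions $\tilde w_i=w_i-m_iw_0$ have mean zero, and altogether
\begin{equation}\label{eq:small}
\sum_iQ(\tilde w_i)=o(P).
\end{equation}

\textit{Third step: Variation of the profile.} Let $\chi$ be a standard cut-off function with $\chi=0$ on $B_r(z_0)$ and $\chi=1$ outside $B_{2r}(z_0)$. The functions $\phi_i=\eps^2\dv(\chi x_i\nabla\varphi)$ have mean zero. By \eqref{eq:EL} and \eqref{eq:harnack}, $|\phi_i|+\eps|\nabla\phi_i|\le C\tilde\psi$. Also $\gamma\int\phi_iG\phi_i\le\gamma\eps^4\int\rho^2$. Thus \eqref{eq:EP} gives $Q(\phi_i)\le CP$.

The supports of $w_0$ and $\phi_i$ are disjoint, so only the non-local term contributes to $m_iQ(w_0,\phi_i)$, and it is $o(P)$. Since $\sum x_i\phi_i=\eps^2\dv(\chi\nabla\varphi)$, equation \eqref{eq:conf} yields
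\[
\sum_iQ(\tilde w_i,\phi_i)=2\eps^3\int\chi(\Delta\varphi)^2+o(P).
\]
Here the term with $\nabla\chi$ is $O(P\eps/r)$. After an integration by parts, the terms with $h$ and $s_i$ are at most $C\eps^2\ell^{-2}\|\rho\|_{L^2}=o(P)$.

By Theorem \ref{thm:size}(ii), $\Ha(\Sigma\cap B_{3r}(z_0))\le CPr/\ell$. Lemma \ref{l:micro} then shows that the right-hand side is at least $cP$. But $Q$ is non-negative on functions of mean zero, so by the Cauchy-Schwarz inequality and \eqref{eq:small} the left-hand side is $o(P)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}\textup{(b)}]
We use the nodal line argument of Cheng \cite{Ch}. By stability, the second eigenvalue of $L$ is non-negative. Let $z_0$ be a critical point of $\varphi$, and let $X$ generate the rotations about the axis through $z_0$. Then $w=X\cdot\nabla\varphi$ solves $Lw=0$, and $w$ and $\nabla w$ vanish at $z_0$. If $w\not\equiv0$, it has at least three nodal domains on the sphere \cite{Ch}, which contradicts Courant's theorem. So $\varphi$ is symmetric about the axis through each of its critical points. A non-constant function has at most one such axis, and the assertion follows.
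\end{proof}

\section{Longtime Behaviour of the Reduced and the Full Model}

In this section all parameters are fixed, and constants may depend on them.

\subsection{Convergence to Stable States}\label{sec:conv}
In both cases of Condition \ref{cond}, the mean values $u$ and $\bar v$ solve closed ordinary differential equations and converge. Put $Z=(\varphi-m,v-\bar v)$. We equip $\HH=H^{-1}_{(0)}\times H^{-1}_{(0)}$ with the norm
\[
\|z\|^2=\int z_1(-\Delta)^{-1}z_1+\int z_2(c_0-\Delta)^{-1}z_2,
\]
where $c_0=0$ in case (N). On $\V$ we define
\[
\E(Z)=\int e_\eps+\frac1{2\delta}\int(2Z_2-Z_1)^2+2\gamma\int Z_2(-\Delta)^{-1}Z_2.
\]
In case (N) we have $q-\bar q=-(c_1u+c_2)Z_2$, and in case (E) we have $q-\bar q=-c_0(\theta-\bar\theta)$. The reduced model thus reads
\begin{equation}\label{eq:flow}
\dot Z=-\nabla_{\HH}\E(Z)-\beta(t)(0,Z_2).
\end{equation}
Here $\beta=c_1(u-u_\infty)$ in case (N) and $\beta=0$ in case (E), so $|\beta|\le Ce^{-\lambda t}$ for some $\lambda>0$.

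The functional $\E$ is quadratic and strictly convex in $Z_2$. An expansion in eigenfunctions of $\Delta$ gives $\min_{Z_2}\E=\FO(\varphi)$. Hence critical points of $\E$ correspond to critical points of $\FO$, and those with non-negative Hessian correspond to stable states.

We write $\nabla_\HH\E(Z)=\mathcal AZ-(\eps^{-1}\Delta W'(\varphi),0)$. The operator $\mathcal A$ is positive and self-adjoint, has compact resolvent, and fulfils $D(\mathcal A^{1/2})=\V$ and $D(\mathcal A)=H^3_{(0)}\times H^1_{(0)}$. The nonlinearity is a continuous polynomial from $\V$ to $H^{-2}_{(0)}\times\{0\}\subset D(\mathcal A^{-1/4})$. Standard semilinear theory \cite{He} therefore provides local solutions in $C([0,T];\V)\cap L^2(0,T;D(\mathcal A))\cap H^1(0,T;\HH)$. They depend continuously on the initial datum and on an additional forcing in $L^2(0,T;\HH)$, and bounded orbits are precompact. Since $W''\ge-4$, weak solutions are unique and coincide with these solutions.

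\begin{proof}[Proof of Theorem \ref{thm:conv}]
\textit{First step: Convergence.} We have
\[
\tfrac d{dt}\E\le-\tfrac12\|\nabla_\HH\E\|^2+C\beta^2(1+\E).
\]
Hence every solution is global and bounded, $\E(Z(t))$ converges, and the orbit accumulates at a critical point $Z_*$. The functional $\E$ is analytic and its Hessian is a Fredholm operator. By \cite{Chill}, there is $\tau\in(0,\frac12]$ such that $|\E(Z)-\E(Z_*)|^{1-\tau}\le C\|\nabla_\HH\E(Z)\|$ in a $\V$-neighbourhood of $Z_*$.

As in \cite{HT}, consider $\Phi(t)=\E(Z(t))-\E(Z_*)+Ce^{-2\lambda t}$. For large $C$ it decreases to zero, with $-\Phi'\ge\frac12\|\nabla_\HH\E\|^2+e^{-2\lambda t}$. While $Z(t)$ lies in the neighbourhood, we get
\[
-(\Phi^\tau)'\ge c\big(\|\nabla_\HH\E\|+e^{-\lambda t}\big)\ge c\|\dot Z\|.
\]
The topologies of $\HH$ and $\V$ agree on the closure of the orbit. So the orbit eventually stays in the neighbourhood and converges to $Z_*$.

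\textit{Second step: A cone condition.} Let $Z_*$ be a critical point whose Hessian is not non-negative. Let $\mathcal A_*$ be the corresponding self-adjoint operator in $\HH$. Let $\Pi\ne0$ be the projection onto its negative eigenspaces, and let $-\omega$ be its largest negative eigenvalue. Consider two solutions that stay in the closed $\V$-ball of radius $r$ around $Z_*$ for $t\ge T$. Their difference solves
\[
\dot z=-\mathcal A_*z+\mathcal R(t)z,\qquad\|\mathcal R(t)\|_{\V\to\V'}\le C(r+|\beta(t)|).
\]
With $z^\perp=z-\Pi z$ we have $\|z\|_\V^2\le C(\|z\|^2+\langle\mathcal A_*z^\perp,z^\perp\rangle)$. For small $r$ and large $T$ this gives
\[
\tfrac d{dt}\big(\|\Pi z\|^2-\|z^\perp\|^2\big)\ge\omega\big(\|\Pi z\|^2-\|z^\perp\|^2\big).
\]
As $z$ is bounded, $z(T)$ lies outside the open cone $\mathcal C=\{\|\Pi z\|>\|z^\perp\|\}$.

\textit{Third step: The exceptional set.} Let $S$ be the closed set of initial data whose solutions stay in this ball for $t\ge T$. Fix $Z_0\in S$, and let $J:\HH\to\HH$ be the solution operator on $[0,T]$ of the linearization along its orbit. This equation has the form $\dot z+\mathcal Az=\mathcal B(t)z$, where $\mathcal B(t)$ is symmetric and
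\[
\|\mathcal B(t)\|_{\V\to\HH}\le C\big(1+\|\varphi(t)\|^2_{H^2}\big)\in L^2(0,T).
\]
Under this bound, a solution that vanishes at some time vanishes at all earlier times \cite{BT}. The adjoint equation has the same form. Hence $J^*$ is injective and $J$ has dense range.

The Cameron-Martin space of a non-degenerate Gaussian measure is dense, so it contains some $\xi$ with $J\xi\in\mathcal C$. If $Z$ and $Z+t\xi$ are close to $Z_0$, the difference quotient of their solutions solves a linear equation whose coefficients are close to $\mathcal B$. Its value at time $T$ is therefore close to $J\xi$ and lies in $\mathcal C$.

By the second step, each line parallel to $\xi$ meets $S$ in at most one point near $Z_0$. The conditional measures on these lines have no atoms. So, near $Z_0$, the set $S$ is a null set and has empty interior. Since $\V$ is separable, $S$ is a nowhere dense null set. Countably many such sets contain all initial data whose limit is not stable.
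\end{proof}

\subsection{The Full Model}\label{sec:full}
\begin{proof}[Proof of Theorem \ref{thm:full}]
Let $(u^0,Z^0)$ solve the reduced model with the same data and $u^0(0)=\bar u_0$. For almost every initial datum, Theorems \ref{thm:conv}, \ref{thm:size} and \ref{thm:sphere} give $\E_\infty:=\lim\E(Z^0(t))\le C\gamma^{1/3}$, with $C$ depending only on $m$. Since $\FO\le\E$ and $\gamma\delta\le1$, it suffices to show that $\E(Z(t))\le\E_\infty+1$ for $t\ge T$.

Sets on which $\E$ and $\|\nabla_\HH\E\|$ are bounded are precompact in $\V$. By the gradient inequality, $\E$ therefore has only finitely many critical values in any bounded interval. Hence there are $\E_\infty<b<b+\tau<\E_\infty+1$ and $\omega>0$ such that $\|\nabla_\HH\E\|\ge\omega$ on $\{b\le\E\le b+\tau\}$.

Fix $A$ so large that $|u^0|<A$, and that $\|Z\|_\V<A$ on the orbit of $Z^0$ and on $\{\E\le b+\tau\}$. Choose $T$ such that $\E(Z^0(T))<b$ and $\beta^2A^2$ is small compared with $\min\{\tau,\omega^2\}$ on $[T,\infty)$.

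Let $(u,Z)$ solve the full model. We argue up to the first time at which $|\bar u|$ or $\|Z\|_\V$ reaches $2A$. Testing \eqref{eq:bulk} with $u-\bar u$ gives, for large $D$,
\[
\tfrac d{dt}\|u-\bar u\|^2_{L^2(B)}+D\|\nabla u\|^2_{L^2(B)}\le C/D,\qquad\text{hence}\qquad\int_t^{t+1}\|\nabla u\|_{L^2(B)}^2\le C/D.
\]
We have $|\tilde q(u,v)-\tilde q(u',v)|\le C|u-u'|(1+|v|)$. So $\bar u$ solves the equation of $u^0$ up to an error $O(\|\nabla u\|_{L^2(B)})$. Since $u_\infty$ is exponentially stable, $\bar u-u^0\to0$ uniformly in time as $D\to\infty$.

Moreover, $Z$ solves \eqref{eq:flow} with an additional forcing, given by the mean value free part of $\tilde q(u,v)-\tilde q(u^0,v)$. By the trace theorem and $L^{4/3}(\G)\subset H^{-1}(\G)$, its norm in $\HH$ is at most $C\|u-u^0\|_{H^1(B)}$. It thus tends to zero in $L^2(t,t+1;\HH)$, uniformly in $t$. Continuous dependence shows that, for large $D$, the bound $2A$ is not reached on $[0,T]$ and $\E(Z(T))<b$.

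For $t\ge T$ and large $D$ we have $\dot Z=-\nabla_\HH\E+\mathbf f$ with $\int_t^{t+1}\|\mathbf f\|^2\le\min\{\tau,\omega^2\}$. If the energy rose from $b$ to $b+\tau$ during a time $t_1$, staying between these values, we would get
\[
\tau\le-\tfrac12\omega^2t_1+\tfrac12(t_1+1)\min\{\tau,\omega^2\}\le\tfrac12\tau.
\]
Therefore $\E(Z(t))<b+\tau$, the bound $2A$ is never reached, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} H. Abels, J. Kampmann, On a model for phase separation on biological membranes and its relation to the Ohta-Kawasaki equation, \emph{European J. Appl. Math.} 31 (2020), 297--338.
\bibitem{AFM} E. Acerbi, N. Fusco, M. Morini, Minimality via second variation for a nonlocal isoperimetric problem, \emph{Comm. Math. Phys.} 322 (2013), 515--557.
\bibitem{ACO} G. Alberti, R. Choksi, F. Otto, Uniform energy distribution for an isoperimetric problem with long-range interactions, \emph{J. Amer. Math. Soc.} 22 (2009), 569--605.
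\bibitem{BT} C. Bardos, L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, \emph{Arch. Rational Mech. Anal.} 50 (1973), 10--25.
\bibitem{Ch} S.-Y. Cheng, Eigenfunctions and nodal sets, \emph{Comment. Math. Helv.} 51 (1976), 43--55.
\bibitem{Chill} R. Chill, On the {\L}ojasiewicz-Simon gradient inequality, \emph{J. Funct. Anal.} 201 (2003), 572--601.
\bibitem{CM} O. Chodosh, C. Mantoulidis, Minimal surfaces and the Allen-Cahn equation on 3-manifolds: index, multiplicity, and curvature estimates, \emph{Ann. of Math.} 191 (2020), 213--328.
\bibitem{Da} E. N. Dancer, Stable and finite Morse index solutions on $\R^n$ or on bounded domains with small diffusion, \emph{Trans. Amer. Math. Soc.} 357 (2005), 1225--1243.
\bibitem{FSV} A. Farina, B. Sciunzi, E. Valdinoci, Bernstein and De Giorgi type problems: new results via a geometric approach, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 7 (2008), 741--791.
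\bibitem{Fo} L. Foret, A simple mechanism of raft formation in two-component fluid membranes, \emph{Europhys. Lett.} 71 (2005), 508--514.
\bibitem{GKRR} H. Garcke, J. Kampmann, A. R\"atz, M. R\"oger, A coupled surface-Cahn-Hilliard bulk-diffusion system modeling lipid raft formation in cell membranes, \emph{Math. Models Methods Appl. Sci.} 26 (2016), 1149--1189.
\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{HT} S.-Z. Huang, P. Tak\'a\v{c}, Convergence in gradient-like systems which are asymptotically autonomous and analytic, \emph{Nonlinear Anal.} 46 (2001), 675--698.
\bibitem{LS} H. B. Lawson, J. Simons, On stable currents and their application to global problems in real and complex geometry, \emph{Ann. of Math.} 98 (1973), 427--450.
\bibitem{Ma} C. Mantoulidis, Allen-Cahn min-max on surfaces, \emph{J. Differential Geom.} 117 (2021), 93--135.
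\bibitem{Mu} C. B. Muratov, Theory of domain patterns in systems with long-range interactions of Coulomb type, \emph{Phys. Rev. E} 66 (2002), 066108.
\bibitem{NO} Y. Nishiura, I. Ohnishi, Some mathematical aspects of the micro-phase separation in diblock copolymers, \emph{Phys. D} 84 (1995), 31--39.
\bibitem{NS} Y. Nishiura, H. Suzuki, Nonexistence of higher dimensional stable Turing patterns in the singular limit, \emph{SIAM J. Math. Anal.} 29 (1998), 1087--1105.
\bibitem{OK} T. Ohta, K. Kawasaki, Equilibrium morphology of block copolymer melts, \emph{Macromolecules} 19 (1986), 2621--2632.
\bibitem{Re} D. Reggiani, Global minimality of lamellae for isotropic Ohta-Kawasaki and Yukawa energies, arXiv:2610.08485.
\bibitem{RT} M. R\"oger, Y. Tonegawa, Convergence of phase-field approximations to the Gibbs-Thomson law, \emph{Calc. Var. Partial Differential Equations} 32 (2008), 111--136.
\bibitem{RH} P. Rybka, K.-H. Hoffmann, Convergence of solutions to Cahn-Hilliard equation, \emph{Comm. Partial Differential Equations} 24 (1999), 1055--1077.
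\bibitem{Sp} E. N. Spadaro, Uniform energy and density distribution: diblock copolymers' functional, \emph{Interfaces Free Bound.} 11 (2009), 447--474.
\bibitem{SZ} P. Sternberg, K. Zumbrun, Connectivity of phase boundaries in strictly convex domains, \emph{Arch. Rational Mech. Anal.} 141 (1998), 375--400.
\bibitem{To} Y. Tonegawa, On stable critical points for a singular perturbation problem, \emph{Comm. Anal. Geom.} 13 (2005), 439--459.
\bibitem{WW} K. Wang, J. Wei, Finite Morse index implies finite ends, \emph{Comm. Pure Appl. Math.} 72 (2019), 1044--1119.
\end{thebibliography}

\end{document}
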